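# There is no Slavnov determinant in higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $SU(2)$ Heisenberg chain, the scalar product of an on-shell and an off-shell Bethe vector is a single determinant. We prove that this fails for $SU(3)$, and hence in every higher rank. Any expression for the $SU(3)$ scalar product as a sum of determinants of Slavnov's type needs exponentially many terms, whatever their sizes and however they depend on the rapidities. This bound is unconditional. We also show that the scalar product has a general determinantal representation of polynomial size if and only if the permanent has one, and that evaluating it is #P-hard. The same results hold for the off-shell/off-shell $SU(2)$ scalar product. Reshetikhin's $SU(3)$ domain wall partition function is also #P-hard.

## 1. Introduction

### 1.1 Previous results

The scalar product of two $SU(2)$ Bethe vectors is an exponentially long sum (Korepin [1], Izergin [2]). When one vector is on-shell, the sum collapses to a single determinant (Slavnov [3]). This formula underlies the algebraic Bethe ansatz approach to correlation functions, and to three-point functions in $\mathcal N=4$ super Yang–Mills theory. An analogue in higher rank has long been sought. The following is known.

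* Reshetikhin [4] gave a sum formula for $SU(3)$ and a determinant for the norm. The coefficients of the sum were computed in [5, 6], and the sum was extended to all ranks in [7]. There is also a multiple integral formula [8].
* When one set of Bethe roots tends to infinity, the scalar product becomes a product of determinants (Caetano–Vieira, unpublished; Wheeler [5]). Foda and Wheeler [9] explained this by colour independence.
* Determinants exist when the second vector is on-shell for a special twist [10], and for the different class of states used in separation of variables [11].

Belliard, Pakuliak, Ragoucy and Slavnov [10, Conclusion] conjectured that the general $SU(3)$ case has no single determinant representation. Foda and Wheeler [9] expected the same, and asserted it without proof for the off-shell/off-shell product. Belliard and Slavnov [12] later expressed hope for a positive answer. I know of no earlier proof of a lower bound for either scalar product.

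### 1.2 Setting

Put
$$f(s,t)=\frac{s-t+1}{s-t}.$$
A function applied to finite sets means the product over their elements, so $f(A,B)=\prod_{s\in A,\,t\in B}f(s,t)$. A list of points is **separated** if no two entries differ by $0$ or $\pm1$.

The periodic $SU(3)$ chain has $R$-matrix $1+P/(s-t)$, fundamental sites and inhomogeneities $\theta=\{\theta_1,\dots,\theta_L\}$. Write $r(t)=f(t,\theta)$. A Bethe vector has $a$ first-level rapidities $u$ and $b$ second-level rapidities $v$. It is on-shell if
$$r(u_j)=f(v,u_j)\prod_{l\ne j}\frac{f(u_j,u_l)}{f(u_l,u_j)},\qquad
\kappa(v_k)=f(v_k,u)\prod_{l\ne k}\frac{f(v_l,v_k)}{f(v_k,v_l)},\tag{1}$$
where $\kappa\equiv1$ for this chain. The off-shell vector has rapidities $(x,z)$, with $|x|=a$ and $|z|=b$.

For $a\ge2b$, let $\mathcal B_{a,b}$ be the variety of separated $(u,v,x,z)$, with $u$ unordered, that satisfy the second equation of (1) with $\kappa\equiv1$.

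The scalar product depends on $\theta$ only through the values of $r$ on $u$ and $x$, and (1) fixes the values on $u$. At each point of $\mathcal B_{a,b}$ it is therefore a polynomial $\mathcal S$ in the variables
$$r_j=r(x_j),\qquad j=1,\dots,a,$$
of degree at most one in each. By Lemma 2 below, all nonzero values of these variables occur in chains of length $4a+1$.

Likewise, let $\mathcal K$ be the scalar product of two off-shell $SU(2)$ vectors with $N$ rapidities each, $u$ and $x$. It is a polynomial in the $r_j$. Its parameters are the separated points $u,x$ and the nonzero numbers $r(u_j)$.

A **read-$\rho$ determinant** is a polynomial
$$\det\Big(M_0+\sum_j r_jM_j\Big),\qquad \operatorname{rank}M_j\le\rho\quad(j\ge1),$$
with complex matrices of any size (compare [13, 14]). Slavnov's formula is a read-1 determinant, since $r_j$ occurs in only one row. So are the factorized formulas of [5, 9]. Prefactors depending on the rapidities can be absorbed into the matrix. A product of $\rho$ read-1 determinants is a read-$\rho$ determinant.

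### 1.3 New results

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Let $a\ge5b$ and $s,\rho\ge1$. Suppose that at every point of a Zariski dense subset of $\mathcal B_{a,b}$, the polynomial $\mathcal S$ is a sum of $s$ read-$\rho$ determinants. Then*
$$\log_2s\ \ge\ \Big\lfloor \frac{c\,b}{\rho^2\log^4(2\rho)}\Big\rfloor .$$
*The same holds for $\mathcal K$, with $N$ in place of $b$.*

The matrices may depend on the rapidities in any way. Since $\mathcal S$ has at most $2^a$ monomials, the least number of Slavnov-type determinants for $a=5b$ is $2^{\Theta(a)}$.

The next theorem drops the rank condition. Let $\operatorname{dc}(F)$ be the least size of a matrix with affine-linear entries and determinant $F$. Let $\operatorname{per}_n$ be the $n\times n$ permanent.

**Theorem 2.** *The following are equivalent.*

1. *$\operatorname{dc}(\mathcal S)$ is bounded by a polynomial in $a$ at all points of all $\mathcal B_{a,b}$.*
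2. *$\operatorname{dc}(\mathcal S)$ is bounded by a polynomial in $b$ on a Zariski dense subset of each $\mathcal B_{5b,b}$.*
3. *$\operatorname{dc}(\operatorname{per}_n)$ is bounded by a polynomial in $n$.*

*The corresponding equivalence holds for $\mathcal K$. Both also hold with arithmetic circuit size in place of $\operatorname{dc}$.*

Valiant [15] conjectured that statement 3 is false. Proofs of this, also for circuits, were announced in November 2026 ([16]; see [17]). Granting them, Theorem 2 excludes all such determinants and circuits of polynomial size. I have not checked those preprints, and no proof below uses them.

For bit complexity, present each set of points by its monic polynomial, assumed to have rational coefficients. Slavnov's and Izergin's determinants can be evaluated in polynomial time from such input.

**Theorem 3.** *Evaluating each of the following is #P-hard under polynomial-time Turing reductions:*

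1. *the on-shell/off-shell scalar product of the $SU(3)$ chain, given $\theta,u,v,x,z$;*
2. *the off-shell/off-shell scalar product of the spin-$\frac12$ XXX chain, given $\theta,u,x$;*
3. *Reshetikhin's $SU(3)$ partition function $Z$, given by (3) below.*

The applications in [9] concern the homogeneous chain $\theta=0$, where $r_j=(1+1/x_j)^L$. A formula for that chain which is uniform in $L$ is subject to the same bounds.

**Theorem 4.** *Fix $a\ge2b$ and $s$. Suppose that, for infinitely many $L$ and every separated on-shell $(u,v)$ of the homogeneous chain of length $L$, the scalar product equals*
$$\sum_{i=1}^s\det\Big(M^i_0+\sum_j(1+1/x_j)^L M^i_j\Big).$$
*Here the $M^i_j$ are matrices of rational functions of $(x,z)$, of uniformly bounded size and degree, and otherwise depend arbitrarily on $L,u,v$. Then $\mathcal S=\sum_i\det(M_0^i+\sum_jr_jM_j^i)$ identically in $r$ on a Zariski dense subset of $\mathcal B_{a,b}$. Hence Theorems 1 and 2 apply to such formulas.*

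A chain of higher rank contains the $SU(2)$ and $SU(3)$ chains as the sectors without higher-level roots. In the notation of [9], the results therefore cover $\mathcal K_n$ for all $n\ge1$ and $\mathcal S_n$ for all $n\ge2$. Slavnov's $\mathcal S_1$ is the only exception. We treat rational $R$-matrices only, and the constants are not optimized.

The proof rests on two observations. First, Izergin's determinant, evaluated on strings of rapidities, can reproduce the maximal minors of an arbitrary matrix. Second, the off-shell/off-shell $SU(2)$ product is a limit of the on-shell/off-shell $SU(3)$ product.

## 2. Formulas and tools

### 2.1 Known formulas

For disjoint finite sets $x,y$, define
$$K(x|y)=\sum_{S\subseteq y}(-1)^{|y\setminus S|}f(x,S)\,f(S,y\setminus S).\tag{2}$$
For $|x|=|y|$ this is Izergin's domain wall partition function ([18], [9, Appendix A]). In that case $K(x|y)=K(-y|-x)$, and
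$$K(x|y)\prod_{i,j}(x_i-y_j)\ \text{ is a polynomial of degree less than $|x|$ in each variable.}\tag{$*$}$$

Below, subscripts I and II denote the two parts of a partition of a set. For $|t|=|x|$ and $|s|=|y|$, Reshetikhin's partition function is
$$Z(t;x|s;y)=(-1)^{|s|}\sum_{\substack{w=s\cup x\\ |w_{\rm I}|=|s|}}K(s-1|w_{\rm I})\,K(w_{\rm II}|t)\,K(y|w_{\rm I})\,f(w_{\rm I},w_{\rm II}).\tag{3}$$
It also equals
$$\begin{aligned}\sum_{|t_{\rm I}|=|x_{\rm I}|}&(-1)^{|t_{\rm I}|}f(s,t_{\rm I})f(y,x_{\rm II})f(t_{\rm I},t_{\rm II})f(x_{\rm II},x_{\rm I})\\
&\times K(x_{\rm I}|t_{\rm I})\,K(x_{\rm II}|t_{\rm II}-1)\,K\big(y\cup(t_{\rm I}-1)\,\big|\,s\cup x_{\rm I}\big).\end{aligned}\tag{4}$$
Both formulas are in [6, §3.1], and the first is due to Wheeler [5].

Reshetikhin's formula, in the normalization of [10, §6], is
$$\begin{aligned}\mathcal S=\sum_{\substack{|u_{\rm I}|=|x_{\rm I}|\\|v_{\rm I}|=|z_{\rm I}|}}
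&r(x_{\rm I})r(u_{\rm II})\kappa(z_{\rm I})\kappa(v_{\rm II})\,
f(u_{\rm I},u_{\rm II})f(x_{\rm II},x_{\rm I})f(v_{\rm II},v_{\rm I})f(z_{\rm I},z_{\rm II})\\
&\times f(v_{\rm I},u_{\rm I})f(z_{\rm II},x_{\rm II})\,
Z(u_{\rm II};x_{\rm II}|v_{\rm I};z_{\rm I})\,Z(x_{\rm I};u_{\rm I}|z_{\rm II};v_{\rm II}).\end{aligned}\tag{5}$$
Its case $b=0$, with $r(u)$ free, is
$$\mathcal K=\sum_{|u_{\rm I}|=|x_{\rm I}|}r(x_{\rm I})r(u_{\rm II})\,f(u_{\rm I},u_{\rm II})f(x_{\rm II},x_{\rm I})\,K(x_{\rm II}|u_{\rm II})\,K(u_{\rm I}|x_{\rm I}).\tag{6}$$

We write $\mathcal S^{\rm gen}$ for the sum (5) when $u,v,x,z$ are any separated sets, the values $\kappa(z_k)$ are arbitrary and nonzero, and $r(u_j),\kappa(v_k)$ are defined by (1).

### 2.2 Two lemmas

Put $W_e=\{1/\varepsilon,2/\varepsilon,\dots,e/\varepsilon\}$. Limits are taken as $\varepsilon\to0$ unless stated otherwise.

**Lemma 1.**

(a) $K(x\cup\{s-1\}\,|\,y\cup\{s\})=-K(x|y)$.

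(b) *For a set $p$, put $c_p=\prod_{i\ne j}f(p_i,p_j)$. Then*
$$\varepsilon^{|p|}K(x\cup(p+\varepsilon)\,|\,y\cup p)\to c_p\,f(x,p)f(p,y)K(x|y).$$

(c) *If $|x|=|y|$, and $e$ arguments on one side grow like $1/\varepsilon$ while the others stay fixed, then $K(x|y)=O(\varepsilon^e)$. If $|x|=|y|+e$, then*
$$K(x|y\cup W_e)=(-\varepsilon)^e\big(K(x|y)+O(\varepsilon)\big).$$
*In particular, for $|x|=e$ we have $K(x|W_e)\sim(-\varepsilon)^e$ and $K(W_e|x)\sim\varepsilon^e$.*

(d) *If $|x|<|y|$, then $K(x|y)=0$.*

*Proof.* (a) In (2), the terms with $s\in S$ vanish. The other terms gain the factor $-f(s-1,S)f(S,s)=-1$.

(b) Only the terms with $S\supseteq p$ have a pole of order $|p|$, and they give the stated limit.

(c) The first claim follows from $(*)$. Expanding (2) to first order in $1/t$ gives
$$\lim_{t\to\infty}t\,K(x|y'\cup\{t\})=-(|x|-|y'|)\,K(x|y').$$
By $(*)$, the function $t_1\cdots t_e\,K(x|y\cup\{t_1,\dots,t_e\})$ is regular at the origin in the variables $1/t_i$. Its value there is the iterated limit $(-1)^ee!\,K(x|y)$. The last claim follows using $K(x|\varnothing)=1$ and $K(x|y)=K(-y|-x)$.

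(d) Let $e=|y|-|x|$. By (2), $K(x|y)=\lim K(x\cup W_e|y)$, which is zero by (c). ∎

Call data **rational** if each set is the root set of a given polynomial in $\mathbb Q[t]$, and each function on such a set is the restriction of a given polynomial in $\mathbb Q[t]$.

**Lemma 2.** *Let $E$ be separated, $T\subseteq E$, $\lambda:T\to\mathbb C^\times$ and $n\ge2|T|+1$. There is a set $p$ of $n$ new points such that $E\cup p$ is separated and $f(t,p)=\lambda(t)$ for $t\in T$. One may prescribe $f(p,t)$ instead. For rational data, a rational $p$ can be found in polynomial time.*

*Proof.* Let $A$ be the monic polynomial with roots $T\cup(T+1)$. Let $P_0$ be the polynomial of degree less than $2|T|$ with $P_0(t)=1$ and $P_0(t+1)=\lambda(t)$ for $t\in T$. Take $p$ to be the roots of
$$P(s)=P_0(s)+(s^{\,n-2|T|}-h)A(s).$$
For every $h$ we have $f(t,p)=P(t+1)/P(t)=\lambda(t)$.

The roots are the solutions of $R(s)=h$, where $R=s^{n-2|T|}+P_0/A$. Since $R$ is a nonconstant rational function, $R(s+1)-R(s)$ is not identically zero. Separation fails only if $h$ is a critical value of $R$, a value of $R$ on $E\cup(E\pm1)$, or a value of $R$ at a zero of $R(s+1)-R(s)$. This excludes polynomially many $h$, so a good integer $h$ can be found by testing resultants.

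To prescribe $f(p,t)$, change the signs of all points. ∎

### 2.3 Limits as reductions

We say that a polynomial $F$ is a **limit of** a family $G$ if
$$F=\lim_{\varepsilon\to0}\gamma(\varepsilon)\,G_\varepsilon .$$
Here $\gamma$ and the data of $G_\varepsilon$ are rational functions of $\varepsilon$, and the data are admissible for generic $\varepsilon$. Each variable of $F$, times a nonzero factor, is substituted for one variable of $G_\varepsilon$. Any other variables of $G_\varepsilon$ are given constant values.

In every use below, the sizes and the degrees in $\varepsilon$ are polynomially bounded. This has the following consequence.

**Interpolation principle.** *$F$ is a linear combination of polynomially many of the $G_\varepsilon$, taken at admissible values of $\varepsilon$.*

Indeed, by (2) and $(*)$, the coefficients of $\gamma G_\varepsilon$ have a common denominator $D(\varepsilon)$ of polynomial degree. It is built from the denominators of $\gamma$ and the data, and from a fixed power of the product of the differences $s-t$ and $s-t\pm1$ that are not identically zero. Then $D\gamma G_\varepsilon$ is a polynomial in $\varepsilon$ of polynomial degree, and $F$ is a constant multiple of one of its coefficients. Lagrange interpolation at integers where the data are admissible gives the claim.

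## 3. An arbitrary matrix inside the scalar product

Write $\Delta(t_1,\dots,t_n)=\prod_{i<j}(t_j-t_i)$. Let $x\subseteq\{1,\dots,\ell-1\}$. Let $\mu$ be any complex matrix with $m\le|x|$ rows and with columns indexed by $x$. Define
$$\mathcal D=\sum_{J\subseteq x,\ |J|=m}r(J)\,\det(\mu_J)\,\Delta(J)\prod_{t\in x\setminus J,\ q\in J}(t-q+1),\tag{7}$$
where $J$ is listed in increasing order.

We use two intermediate families. For disjoint sets $x,y$ and nonzero weights $\beta$ on $y$, put
$$\mathcal N=\sum_{|J|=m}r(J)f(x\setminus J,J)\,G(x\setminus J),\qquad G(I)=\sum_{S\subseteq y}\beta(S)f(I,S)f(S,y\setminus S).$$
For separated $x,y$, put
$$\Phi=\sum_{|x\setminus J|=|y|}r(J)f(x\setminus J,J)\,K(x\setminus J\,|\,y).$$
The *size* of $\Phi$ or $\mathcal K$ is $|x|$.

**Proposition 3.**

(a) *For every $N\ge(2m+1)\ell$, the polynomial $\mathcal D$ is obtained from $\Phi$ of size $N$ by three successive limits.*

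(b) *A product of polynomials $\Phi$ in disjoint variables is a limit of $\Phi$, and the sizes add.*

(c) *$\Phi$ is a limit of $\mathcal K$ of the same size.*

(d) *If $b\ge2N+1$ and $a\ge5b$, then $\mathcal K$ of size $N$ is obtained from $\mathcal S$ on $\mathcal B_{a,b}$ by two successive limits.*

### Proof of (a)

**From $\mathcal N$ to $\mathcal D$.** Take $m$ strings
$$y=\{i\varepsilon+j:\ 1\le i\le m,\ 1\le j\le\ell\}.$$
Let $\Omega$ be the same set with $j=0$ also allowed. Order both sets lexicographically in $(i,j)$.

The factor $f(S,y\setminus S)$ vanishes if $s\in S$ and $s+1\in y\setminus S$. So the only contributing sets are
$$S=\{i\varepsilon+j:\ j>k_i\},\qquad 0\le k_i\le\ell .$$
Put $q_i=i\varepsilon+k_i$. Telescoping gives
$$f(t,S)=\prod_{i=1}^m\frac{t-q_i}{t-i\varepsilon-\ell}.$$

Move every point of $y\setminus S$ down by $1$. This multiplies $\Delta(y)$ by $f(S,y\setminus S)$, and it turns $y$ into $\Omega\setminus\{q_1,\dots,q_m\}$. Hence
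$$f(S,y\setminus S)=\frac{\Delta(\Omega)}{\Delta(y)}\cdot\frac{\Delta(q_1,\dots,q_m)}{\prod_i d(q_i)},$$
where $d(q)$ is the product of the factors of $\Delta(\Omega)$ that involve $q$.

Set $\mu_{ik}=0$ for $k\notin x$, and choose
$$\omega_i(k)=(\mu_{ik}+\varepsilon)\,d(i\varepsilon+k),\qquad \beta(i\varepsilon+j)=\frac{\omega_i(j-1)}{\omega_i(j)}.$$
Then $\beta(S)=\prod_i\omega_i(k_i)/\omega_i(\ell)$. With $\gamma=\Delta(y)\Delta(\Omega)^{-1}\prod_i\omega_i(\ell)$, we obtain
$$\gamma\,G(I)\ \longrightarrow\ \prod_{t\in I}(t-\ell)^{-m}\sum_{k_1,\dots,k_m}\Delta(k_1,\dots,k_m)\prod_{i=1}^m\Big(\mu_{ik_i}\prod_{t\in I}(t-k_i)\Big).$$

Take $I=x\setminus J$. A term on the right vanishes unless the $k_i$ are distinct, lie in $x$ and avoid $I$. In that case they enumerate $J$. The sum therefore equals
$$\det(\mu_J)\,\Delta(J)\prod_{t\in I,\ q\in J}(t-q).$$
Multiplication by $f(I,J)$ changes each factor $t-q$ in the last product into $t-q+1$. The remaining factor $\prod_{t\in I}(t-\ell)^{-m}$ is a constant times $\prod_{q\in J}(q-\ell)^m$, so it is removed by rescaling the variables. Thus $\mathcal D$ is a limit of $\mathcal N$.

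**Separating the points.** The polynomial $\mathcal N$ is continuous in the points as long as they are distinct. Moving the $n$th point by $n\varepsilon$ shows that any $\mathcal N$ is a limit of $\mathcal N$ with separated points.

**From $\Phi$ to $\mathcal N$.** Let $x,y$ be separated. We have $N-|x|\ge2m\ell+1=2|y|+1$. Lemma 2 gives a set $p$ of $N-|x|$ points with $f(p,t)=-\beta(t)$ for $t\in y$. By (2),
$$K(I\cup p\,|\,y)=(-1)^{|y|}G(I).$$
Consider $\Phi$ for the sets $x\cup p$ and $y\cup W_e$, where $e=N-m-|y|$, and set $r=0$ on $p$. Only sets $J\subseteq x$ contribute. By Lemma 1(c),
$$(-\varepsilon)^{-e}\,\Phi\ \longrightarrow\ (-1)^{|y|}\sum_{|J|=m}r(J)f(p,J)f(x\setminus J,J)\,G(x\setminus J).$$
The nonzero factor $f(p,J)$ is a rescaling of the variables. ∎

### Proof of (b)

Translate the sets $x^i,y^i$ of the $i$th factor by $i/\varepsilon$, and take their unions. Every factor $f$ between different translates tends to $1$. By (2),
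$$K(x\setminus J\,|\,y)\to\prod_iK(x^i\setminus J\,|\,y^i).$$
By Lemma 1(d), this vanishes unless $|x^i\setminus J|\ge|y^i|$ for all $i$. The two sides have the same total, so equality holds for each $i$. The sum therefore factorizes. ∎

### Proof of (c)

Let $m=|x|-|y|$. In (6), take
$$u=y\cup W_m,\qquad r=\varepsilon^{-1}\text{ on }y,\qquad r=\varepsilon^2\text{ on }W_m.\tag{8}$$
All factors $f$ stay bounded. The product of the two $K$'s is $O(\varepsilon^m)$ by Lemma 1(c). Also
$$r(u_{\rm II})=\varepsilon^{-|y|}\,\varepsilon^{\,|y\cap u_{\rm I}|+2|W_m\cap u_{\rm II}|}.$$
So only $u_{\rm I}=W_m$, $u_{\rm II}=y$ contributes at order $\varepsilon^{m-|y|}$. Since $f(W_m,y)\to1$ and $K(W_m|x_{\rm I})\sim\varepsilon^m$, we get $\varepsilon^{|y|-m}\mathcal K\to\Phi$. ∎

### Proof of (d)

**From $\mathcal S^{\rm gen}$ to $\mathcal K$.** This step adapts the limit of [5, 9], sending rapidities of the off-shell vector to infinity instead of those of the on-shell vector.

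We are given $u$, $x$ and nonzero values $r(u_j)$. By Lemma 2, choose $b$ points $v$ such that the first equation of (1) holds. Define $\kappa(v_k)\ne0$ by the second. Put $z=W_b$ and $\kappa(z_k)=\varepsilon$. Expand both $Z$'s in (5) by (3). All factors $f$ stay bounded.

In the first $Z$, the set $z_{\rm I}$ occurs only in $K(z_{\rm I}|w_{\rm I})$, which is $O(\varepsilon^{|z_{\rm I}|})$.

In the second $Z$ we have $w=z_{\rm II}\cup u_{\rm I}$. Put $z'=z_{\rm II}\cap w_{\rm II}$ and $u'=u_{\rm I}\cap w_{\rm I}$. By Lemma 1(a) and (c),
$$K(z_{\rm II}-1|w_{\rm I})=\pm K(z'-1|u')=O(\varepsilon^{|z'|}),\qquad K(w_{\rm II}|x_{\rm I})\,K(v_{\rm II}|w_{\rm I})=O(\varepsilon^{|z_{\rm II}|}).$$

Including $\kappa(z_{\rm I})$, each term is $O(\varepsilon^{b+|z_{\rm I}|+|z'|})$. At order $\varepsilon^b$ we must therefore have $z_{\rm I}=z'=\varnothing$. Then the first $Z$ is $K(x_{\rm II}|u_{\rm II})$. The surviving term of the second is $K(u_{\rm I}|x_{\rm I})K(v|z)f(z,u_{\rm I})$. Hence
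$$(-\varepsilon)^{-b}\,\mathcal S^{\rm gen}\to\kappa(v)\,\mathcal K .$$

**From $\mathcal S$ to $\mathcal S^{\rm gen}$.** This step uses the residue recursion of Korepin and Reshetikhin, which we derive in the form needed.

We are given data of $\mathcal S^{\rm gen}$ with $|u|=N$ and $|v|=b$. Since $a-N\ge4b+1$, Lemma 2 gives $a-N$ points $p$ with
$$f(t,p)=1/\kappa(t)\qquad(t\in v\cup z).$$
Then $(u\cup p,v)$ satisfies the second equation of (1) with $\kappa\equiv1$. For generic $\varepsilon$,
$$\big(u\cup p,\ v,\ x\cup(p+\varepsilon),\ z\big)\in\mathcal B_{a,b}.$$
Denote the weights at this point by $\tilde r$. By (1), $\tilde r(p)\ne0$ and
$$\tilde r(u_j)=r(u_j)\frac{f(u_j,p)}{f(p,u_j)}.$$
Set $\tilde r=0$ on $p+\varepsilon$, and set $\tilde r(x_j)=r(x_j)f(x_j,p)/f(p,x_j)$.

In (5), the set $p+\varepsilon$ must now lie in part II. The only factor that can be singular at $\varepsilon=0$ is $K(w_{\rm II}|t)$ in the expansion (3) of the first $Z$. By $(*)$, a pole of order $|p|$ requires $p\subseteq t$ and $p+\varepsilon\subseteq w_{\rm II}$. In particular, $p$ also lies in part II.

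Let the subscripts I and II now refer to the original sets. By Lemma 1(b), $\varepsilon^{|p|}$ times the first $Z$ tends to
$$c_p\,f(p,u_{\rm II})f(v_{\rm I},p)f(x_{\rm II},p)\,Z(u_{\rm II};x_{\rm II}|v_{\rm I};z_{\rm I}).$$
The other new factors in (5) tend to $\tilde r(p)f(u_{\rm I},p)f(p,x_{\rm I})f(z_{\rm II},p)$. Now
$$\begin{aligned}
\tilde r(u_{\rm II})f(u_{\rm I},p)f(p,u_{\rm II})&=f(u,p)\,r(u_{\rm II}),\\
\tilde r(x_{\rm I})f(x_{\rm II},p)f(p,x_{\rm I})&=f(x,p)\,r(x_{\rm I}),\\
f(v_{\rm I},p)f(z_{\rm II},p)&=f(v\cup z,p)\,\kappa(v_{\rm II})\kappa(z_{\rm I}).
\end{aligned}$$
Therefore
$$\varepsilon^{|p|}\mathcal S\to c_p\,\tilde r(p)\,f(u\cup v\cup x\cup z,\ p)\ \mathcal S^{\rm gen}.$$
The constant is nonzero by separation. ∎

## 4. Two choices of the matrix

The last factor in (7) ties neighbouring columns together. We use it to select whole blocks of columns.

Take groups $i=1,\dots,n$, each with a finite set of options $j$. Attach to option $(i,j)$ a matrix $B_{ij}$ of size $d\times d_i$, where $d=\sum_i d_i$, and a string of $d_i+1$ consecutive positive integers. Place the strings at mutual distance at least $2$, with the groups in increasing order. Let $x$ be their union, and let $m=n+d$.

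Define the columns of $\mu$ in $\mathbb C^n\oplus\mathbb C^d$ as follows. The top point of string $(i,j)$ gets the column $(e_i,0)$ and a variable weight $r_{ij}$. Its other points get the columns of $(0,B_{ij})$ and weight $1$.

**Lemma 4.** *With these choices,*
$$\mathcal D=\pm\sum_{j_1,\dots,j_n}C(J)\,\det[B_{1j_1}|\cdots|B_{nj_n}]\ \prod_ir_{ij_i}.$$
*Here $J$ is the union of the strings $(i,j_i)$, and*
$$C(J)=\Delta(J)\prod_{t\in x\setminus J,\ q\in J}(t-q+1)\ne0.$$

*Proof.* Consider a nonzero term of (7). Since $\det\mu_J\neq0$, the set $J$ contains a top point from every group. Since the last factor is nonzero, $q\in J$ and $q-1\in x$ imply $q-1\in J$. So $J$ contains a whole string from every group. These strings already account for all $m$ points of $J$.

For such $J$, the gaps between strings give $C(J)\ne0$. The top points occupy the same positions in every such $J$, so the overall sign does not depend on $J$. ∎

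**Corollary 5.** *$\operatorname{per}_n$ is a linear combination of polynomially many specializations of $\mathcal D$, with $m$ and $\ell$ polynomial in $n$ and with $\mu$ a $0/1$ matrix. The combination can be computed in polynomial time.*

*Proof.* Take $n$ groups with $n$ options each. Let $B_{ij}$ have the two columns $e_{2j-1},e_{2j}\in\mathbb C^{2n}$. The determinant in Lemma 4 is $1$ if $i\mapsto j_i$ is a permutation, and $0$ otherwise. (Pairs of fermionic modes are used to obtain the permanent in [19] as well.)

Place string $(i,j)$ at $\Lambda i+4j+\{1,2,3\}$, for an integer $\Lambda\ge4n$. The factors of $C(J)$ inside group $i$ multiply to a nonzero number $g_{j_i}$ that depends only on $j_i$. For a permutation, these numbers contribute $\prod_jg_j$.

Between groups $i$ and $i'$ there are $18n-9$ factors of the form $\pm(i-i')\Lambda+\text{const}$. The number of factors of each sign does not depend on $J$.

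Thus $\mathcal D$ is a polynomial in $\Lambda$ of degree $(18n-9)\binom n2$. Its leading coefficient is an explicit nonzero multiple of $\operatorname{per}(r_{ij})$. A finite difference in $\Lambda$ extracts this coefficient. ∎

**Corollary 6.** *For each $k\ge1$, some specialization of $\mathcal D$ with $m=3k+1$ and $\ell=2^k(k+2)+6k$ equals*
$$P_k(Y,X)=\sum_{w\in\{0,1\}^k}C_w\,Y_w\,X_1^{w_1}\cdots X_k^{w_k},\qquad\text{with all }C_w\ne0.$$

*Proof.* Use a basis $e_{i,0},e_{i,1}$ $(1\le i\le k)$ of $\mathbb C^{2k}$. Group $i\le k$ has options $j\in\{0,1\}$, with the single column $e_{i,j}$ and weight $X_i^{\,j}$. One further group has options $w\in\{0,1\}^k$, with the $k$ columns $e_{i,1-w_i}$ and weight $Y_w$. The determinant in Lemma 4 is nonzero exactly when $j_i=w_i$ for all $i$. ∎

## 5. Proof of Theorem 1

We use the partial derivative method of Nisan and Wigderson [20], with sets of variables of very unequal sizes, as in [21].

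Consider variables $Y_{i,w}$ and $X_{i,j}$, where $1\le i\le q$, $w\in\{0,1\}^k$ and $1\le j\le k$. For a polynomial $F$, take the coefficients in $\mathbb C[X]$ of the monomials $Y_{1,w_1}\cdots Y_{q,w_q}$. Let $\delta(F)$ be the dimension of their span.

This is the rank of a matrix of coefficients of $F$. It is therefore subadditive and unchanged by nonzero rescalings of the variables. The condition $\delta\le B$ is Zariski closed on polynomials of bounded degree. For a product of $q$ copies of $P_k$, the coefficients are nonzero multiples of distinct monomials, so
$$\delta\Big(\prod_{i=1}^qP_k(Y_i,X_i)\Big)=2^{kq}.\tag{9}$$

**Lemma 7.** *A read-$\rho$ determinant $F$ in these variables has $\delta(F)\le(\mathrm e\rho k)^{2q}$.*

*Proof.* The conclusion is a closed condition, so we may assume $M_0$ is invertible. Factor every other coefficient matrix through $\mathbb C^\rho$. Sylvester's determinant identity gives
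$$F=\det M_0\cdot\det(1+TA),$$
where $A$ is constant and $T$ is diagonal, listing each variable $\rho$ times.

Let $E$ be the set of the $n=\rho kq$ indices that carry $X$-variables. Expanding in the remaining rows gives
$$F=\det M_0\,\det T_E\sum_{U\cap E=\varnothing}\det T_U\ \det\begin{pmatrix}A_{UU}&A_{UE}\\A_{EU}&T_E^{-1}+A_{EE}\end{pmatrix}.$$
The monomials defining $\delta$ come only from sets $U$ with $|U|=q$.

Expand the last determinant along its $q$ border rows and $q$ border columns, whose entries are constant. The result is a linear combination of minors of the fixed matrix $T_E^{-1}+A_{EE}$. Each minor is obtained by deleting $j\le q$ rows and $j$ columns. Hence
$$\delta(F)\le\sum_{j\le q}\binom nj^2\le(\mathrm en/q)^{2q}.\qquad∎$$

Now assume the hypothesis of Theorem 1, and put $B=s(\mathrm e\rho k)^{2q}$. Call a polynomial *$B$-bounded* if $\delta\le B$ whenever distinct variables of it are named $Y_{i,w},X_{i,j}$ and the others are set to constants.

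Setting variables to constants preserves read-$\rho$ determinants. So by Lemma 7, $\mathcal S$ is $B$-bounded on a dense subset of $\mathcal B_{a,b}$. By closedness it is $B$-bounded on all of $\mathcal B_{a,b}$. The property also passes to limits.

Let $k$ be the least positive integer with $2^k\ge2(\mathrm e\rho k)^2$. Then $k=O(\log2\rho)$ and $2^k=O(\rho^2\log^22\rho)$. With $m,\ell$ as in Corollary 6, put
$$N_0=(2m+1)\ell=O(\rho^2\log^42\rho),\qquad q=\Big\lfloor\frac{b-1}{2N_0}\Big\rfloor .$$

We claim that $s\ge2^q$, and may assume $q\ge1$. By Proposition 3(d), (c) and (b), every product of $q$ polynomials $\Phi$ of size $N_0$ in disjoint variables is $B$-bounded. By part (a), applied to each factor, so is the product in (9). Thus
$$s\ge\Big(\frac{2^k}{(\mathrm e\rho k)^2}\Big)^q\ge2^q,$$
which gives the stated bound.

For $\mathcal K$, omit part (d), take $q=\lfloor N/N_0\rfloor$, and enlarge one factor so that the sizes add up to $N$. ∎

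## 6. Proofs of Theorems 2 and 3

### Coordinates on $\mathcal B_{a,b}$

Let $Q(t)=\prod_j(t-u_j)$. The second equation of (1) says
$$Q(v_k+1)=Q(v_k)\prod_{l\ne k}\frac{f(v_k,v_l)}{f(v_l,v_k)}.$$
The polynomial $Q$ is determined by its values on $v\cup(v+1)$ and its monic quotient on division by $\prod_k(t-v_k)(t-v_k-1)$. Hence $\mathcal B_{a,b}$ is an open subset of an affine space, and in particular is irreducible. The coordinates are $v,x,z$, the values $Q(v_k)$, and the $a-2b$ free coefficients of the quotient.

By (1) and (5), $\mathcal S$ is symmetric in $u$. Its coefficients have a symmetric common denominator, and this denominator and the numerators have polynomial degree. They are therefore polynomials of polynomial degree in the coefficients of $Q$. By Lagrange's formula for $Q$, the interpolation principle applies along any line in the coordinates above.

### Proof of Theorem 2

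We use two standard facts.

* A linear combination of $n$ polynomials with $\operatorname{dc}\le s$ has $\operatorname{dc}$ polynomial in $n$ and $s$ [22].
* The sum of a size-$s$ arithmetic formula over all $0/1$ values of some of its variables is a specialization of a permanent of size polynomial in $s$ [15, 23].

**1 ⇒ 2** is trivial.

**2 ⇒ 3.** By Chevalley's theorem, the points of $\mathcal B_{5b,b}$ where $\operatorname{dc}(\mathcal S)\le s$ form a constructible set. If this set is dense, it contains a dense open set. Join any point of $\mathcal B_{5b,b}$ to that open set by a line and interpolate. This bounds $\operatorname{dc}(\mathcal S)$ polynomially at every point.

By Corollary 5, Proposition 3(a), (c), (d) and the interpolation principle, $\operatorname{per}_n$ is a linear combination of polynomially many rescaled specializations of $\mathcal S$ on $\mathcal B_{5b,b}$, with $b$ polynomial in $n$. The count is polynomial because only six successive limits are taken. Statement 3 follows.

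**3 ⇒ 1.** Expand (5) using (3) and (2). A term is specified by giving each point one of a bounded number of labels, subject to a bounded number of cardinality constraints. The term is a product of factors, each depending on the labels of at most two points.

Encode the labels by bits. Each factor is then a formula of bounded size. The indicator of each constraint is a polynomial of degree $O(a)$ in a signed count of labels. So $\mathcal S$ is a Boolean sum of a formula of polynomial size, and the second fact applies.

The same arguments work for circuit size, since circuits of a given size have finitely many shapes. For $\mathcal K$, whose parameter space is already open in an affine space, omit Proposition 3(d). ∎

### Proof of Theorem 3

The permanent of a $0/1$ matrix is #P-hard [24]. Start from Corollary 5 and carry out the limits of Proposition 3 by interpolation at integer values of $\varepsilon$.

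The data remain rational throughout. The only points that need not be rational numbers come from Lemma 2, which returns their polynomial. The operations on such sets are translations, unions, arithmetic with weights, and products over whole sets. These are computed in polynomial time by polynomial arithmetic, the Chinese remainder theorem and resultants. The same operations give $\gamma(\varepsilon)$ and $D(\varepsilon)$, and test admissibility. There are boundedly many stages, so all bit sizes stay polynomial.

This reduces the permanent to polynomially many evaluations of $\Phi$, or of $\mathcal K$, or of $\mathcal S$. One more interpolation, replacing every $r_j$ by $r_j+\varepsilon$, makes all weights nonzero.

For parts 1 and 2, Lemma 2 supplies inhomogeneities $\theta$ with $f(t,\theta)=r(t)$ on $u\cup x$. Each evaluation is then a scalar product in an actual chain. In the $SU(3)$ case, $(u,v)$ satisfies both equations of (1) exactly.

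For part 3, use Lemma 2 to choose a set $s$ with $f(t,s)=r(t)$ on $u\cup x$. Note that $f(s,t+1)=f(s-1,t)=1/f(t,s)$. By (4) and Lemma 1(a), the quantity
$$(-1)^{|s|}\,r(u)\,r(x)\,Z(u+1;x\,|\,s;s-1)$$
equals the sum (6) with the extra factor $(-1)^{|u_{\rm I}|}K(x_{\rm I}|u_{\rm I}+1)$ in each term.

Substitute (8) into this modified sum. The extra factor is $O(\varepsilon^{\,m-|W_m\cap u_{\rm II}|})$, so a term is
$$O\big(\varepsilon^{\,2m-|y|+|y\cap u_{\rm I}|+|W_m\cap u_{\rm II}|}\big).$$
Again only $u_{\rm I}=W_m$ contributes at leading order, and there the extra factor is asymptotic to $\varepsilon^m$. Thus $\varepsilon^{|y|-2m}$ times the modified sum tends to $\Phi$. Interpolation expresses $\Phi$ through polynomially many values of $Z$. ∎

## 7. Proof of Theorem 4

**The weights may be treated as independent.** Fix $L$ and $(u,v)$. Form the difference
$$\mathcal S-\sum_i\det\Big(M^i_0+\sum_jr_jM^i_j\Big)$$
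and clear denominators. The result is a polynomial in $x,z,r$ whose degree in each $x_j$ is bounded independently of $L$. It vanishes when $r_j=(1+1/x_j)^L$.

The functions $t^i(1+1/t)^{Ln}$, with $0\le i<L$ and $n\ge0$, have distinct orders at $t=0$. They are therefore linearly independent, and so are their products in the separate variables $x_j$. For large $L$ the polynomial must vanish identically.

It remains to show that the on-shell pairs $(u,v)$, along any sequence $L\to\infty$, are Zariski dense among the separated solutions of the second equation of (1). That variety is irreducible by §6.

**A local branch of solutions.** Take
$$u=\{\Lambda k,\ \Lambda k+2:\ 1\le k\le b\}\cup\{\Lambda k:\ b<k\le a-b\},\qquad v_k=\Lambda k+\nu_k.$$
As $\Lambda\to\infty$, the second equation of (1) becomes $f(\nu_k,0)f(\nu_k,2)=1$. This has the simple root $\nu_k=\frac12$. For large $\Lambda$ there is thus a separated solution whose Jacobian with respect to $v$ is invertible.

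The set of $u$ admitting such a solution is constructible and nonempty. It is open in the usual topology by the implicit function theorem. It therefore contains a nonempty Zariski open set, and hence a point $u^0$ with all $\operatorname{Re}u^0_j=-\frac12$. Let $v(u)$ be the analytic branch of solutions near $u^0$.

**Density.** Write $1+1/u_j=\exp(\mathrm i\xi_j)$, so that $u^0$ corresponds to a real vector $\xi^0$. On a small closed complex ball around $\xi^0$, the first equation of (1) reads
$$\exp(\mathrm iL\xi_j)=\exp(\mathrm i\phi_j(\xi)),$$
with $\phi$ analytic and independent of $L$.

Let $\xi^*$ be a real interior point of the ball. Choose $n_L\in\mathbb Z^a$ with $2\pi n_L/L\to\xi^*$. For large $L$, the map
$$\xi\mapsto\frac{2\pi n_L+\phi(\xi)}{L}$$
is a contraction of the ball into itself. Its fixed point gives an on-shell pair, and these fixed points tend to $\xi^*$.

A polynomial in $(u,v)$ that vanishes on all these pairs therefore vanishes for all real $\xi$ near $\xi^0$. By analyticity it vanishes for all complex $\xi$ near $\xi^0$. By irreducibility it vanishes on the whole variety. ∎
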